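\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
	\newtheorem{thm}{Theorem}[section]
	\newtheorem{prp}[thm]{Proposition}
	\newtheorem{lem}[thm]{Lemma}
	\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
	\newtheorem{dfn}[thm]{Definition}
	\newtheorem{ex}[thm]{Example}
	\newtheorem{problem}[thm]{Problem}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}^1}

\begin{document}
\title{Rigidity of higher homotopy normalities in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P45 (primary), 55R70, 55Q50, 57T10 (secondary)}
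\begin{abstract}
We prove that a homomorphism between compact connected Lie groups is a crossed module as soon as it is, at a single prime $p$, an $N_k(\ell)$-map in the sense of Tsutaya for infinitely many pairs $(k,\ell)$.
Explicit bounds for $k$ and $\ell$ are given.
The obstruction is the stable fiber homotopy type of the isotropy representation.
We also determine, up to an error independent of $p$, the pairs $(k,\ell)$ for which an arbitrary closed connected subgroup of a compact simple Lie group is $p$-locally $N_k(\ell)$-normal.
The proofs do not proceed type by type.
\end{abstract}
\maketitle

\section{Introduction}
\label{section_intro}

Normality of a subgroup extends to homomorphisms in the following way.
\begin{dfn}
A homomorphism $f\colon H\to G$ of topological groups is called a \textit{crossed module} if there is a continuous action of $G$ on $H$ by automorphisms which pulls back along $f$ to the conjugation of $H$, and for which $f$ is equivariant with respect to the conjugation of $G$.
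\end{dfn}
The subject of this paper is how much of this algebraic condition is visible in the homotopy theory of Lie groups at one prime.

The first homotopy versions of normality are due to McCarty \cite{McC} and James \cite{Ja}, who asked that the conjugation $G\times H\to G$ be deformable into $H$.
They have been tested on many particular subgroups of Lie groups; see for instance \cite{Ni,KT}.
At the other extreme, Farjoun and Segev \cite{FS} (see also \cite{Pr}) call $f$ homotopy normal if $Bf$ is the homotopy fiber of some map out of $BG$.
Tsutaya \cite{Ts} introduced a hierarchy of conditions, the \textit{$N_k(\ell)$-maps} for $1\le k,\ell\le\infty$, in which the action of $G$ is replaced by an $A_k$-map from $G$ to the $A_\ell$-self-maps of $H$.
Its first member $N_1(1)$ is McCarty's condition.
Its last member is still weaker than the condition of Farjoun and Segev for general topological groups: for $H\to1$, the former says that $BH$ is an $H$-space and the latter that $BH$ is a loop space.

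For Lie groups, two results were obtained in \cite{Ts}.
Let $2m-1$ and $2n-1$ be the top degrees of the generators of $H^\ast(H;\Q)$ and $H^\ast(G;\Q)$.
If the groups are semisimple and $f$ is surjective in cohomology, then $f$ is $p$-locally an $N_k(\ell)$-map when
\begin{equation}
\label{eq_sufficient}
kn+\ell m\le p.
\end{equation}
In the opposite direction, the standard inclusions between special unitary groups and between odd orthogonal groups were shown not to be $N_k(\ell)$-maps for $p$ in certain intervals.
This left open, even for $\SU(2)\subset\SU(3)$ at $p=5$, whether a non-normal subgroup can be $N_k(1)$-normal for every $k$; see \cite[Problem 10.9]{Ts}.
The corresponding questions on commutativity are well understood.
There the mod $p$ versions \cite{AS,He} of Hubbuck's torus theorem \cite{Hu} give rigidity, and the work of McGibbon \cite{McG}, Saumell \cite{Sa} and Hasui, Kishimoto and Tsutaya \cite{HKT} gives a threshold linear in $p$.

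Our objective is to prove both kinds of theorem for normality.
The first main result (Theorem \ref{thm_rigid}) says that, for any homomorphism $f$ of compact connected Lie groups and any prime $p$,
\[
\text{$f$ is $p$-locally an $N_k(\ell)$-map for infinitely many $(k,\ell)$}
\iff
\text{$f$ is a crossed module.}
\]
Thus $N_\infty(1)$, $N_1(\infty)$, $N_\infty(\infty)$ and the condition of Farjoun and Segev all coincide with actual normality.
The result is effective.
For example, if $H$ is semisimple, $f$ is not a crossed module and $p$ is an odd prime larger than half of both dimensions, then $N_k(\ell)$ forces $k+\ell\le(p-1)/2$, and this bound is attained.

The second main result (Theorem \ref{thm_threshold}) is a converse to (\ref{eq_sufficient}).
If $G$ is simple and $H$ is any closed connected subgroup other than $1$ and $G$, then at every prime $p$,
\[
\text{$H\to G$ is $p$-locally an $N_k(\ell)$-map}
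\quad\Longrightarrow\quad
kn+\ell m<p+4(\dim G)^2.
\]
When the inclusion is not surjective in rational cohomology, we get $k,\ell<\dim G/H$ instead.
Together with (\ref{eq_sufficient}), this determines the higher homotopy normality of all such subgroups up to an error independent of $p$ (Corollary \ref{cor_threshold}).
We do not determine the exact boundary.

Both results use a new obstruction (Theorem \ref{thm_isotropy}).
A connected subgroup is normal exactly when its isotropy representation $\g/\h$ is trivial.
We show that an $N_k(\ell)$-structure retains a part of this triviality for the stable sphere bundle of $\g/\h$.
A relation between homotopy normality and the $J$-homomorphism appears already in \cite{McC}.
Our argument is modelled on the homotopy invariance of the stable tangent sphere bundle \cite{At} and on the product formula for dualizing spectra \cite{Kl}, and we extract numbers from it by the integrality method of Atiyah and Todd \cite{AT}.
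For the second result we also use the operation $\PP$ on a fiberwise projective space, as Tsutaya does for the classical groups.
In place of the Wu formula, we use a differential equation satisfied by $\PP$ on the Weyl group invariants.

The paper has five further sections.
Section \ref{section_projective} collects what we need from \cite{Ts}.
In Section \ref{section_isotropy}, we construct the obstruction, and in Section \ref{section_rigid}, we deduce the rigidity theorem.
Section \ref{section_invariants} contains the invariant theory, which is applied to subgroups of simple Lie groups in Section \ref{section_simple}.

Unless otherwise stated, $k$ and $\ell$ are positive integers and cohomology has coefficients in $\F_p$.
We say that $f$ is $p$-locally an $N_k(\ell)$-map if the homomorphism $H_{(p)}\to G_{(p)}$ of realized Kan loop groups of $BH_{(p)}\to BG_{(p)}$ is an $N_k(\ell)$-map.
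The localization $H\to H_{(p)}$ is then a natural zigzag of homomorphisms, whose backward arrows are weak equivalences and are suppressed.
Statements of \cite{Ts} are numbered as in the arXiv version.

\section{$N_k(\ell)$-maps and fiberwise projective spaces}
\label{section_projective}

For a topological group $K$, let $\iota_k\colon B_kK\to BK$ be the inclusion of the $k$-th stage of the bar construction and $E_kK\to B_kK$ the induced principal bundle.
We let $K$ act on itself and on $B_\ell K$ by conjugation, and put
\[
Y_{k,\ell}(K)=E_kK\times_KB_\ell K.
\]
There is a natural homeomorphism $EK\times_KBK\cong BK\times BK$ over $BK$ which takes the basepoint section to the diagonal \cite[Proposition 9.4]{Ts}.
Its two components give natural maps
\[
s\colon Y_{k,\ell}(K)\to B_kK
\quad\text{and}\quad
t\colon Y_{k,\ell}(K)\to BK.
\]
Here $s$ is the bundle projection, and $t$ restricts to $\iota_k$ on the section and to $\iota_\ell$ on the fiber over the basepoint.

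Fiberwise spaces are understood to be fibrations, with sections that are cofibrations.
We write $\mathscr{B}_jE$ ($j\le\ell$) for the fiberwise projective spaces of a fiberwise $A_\ell$-space $E$.
Part (1) below may be taken as the definition of an $N_k(\ell)$-map.
The condition is preserved when $k$ or $\ell$ is decreased.

\begin{thm}[{\cite[Theorems 6.2, 7.1, 9.5 and Proposition 8.1]{Ts}}]
\label{thm_Ts}
Let $f\colon H\to G$ be a homomorphism of topological groups which are CW complexes.
\begin{enumerate}
\item
$f$ is an $N_k(\ell)$-map if and only if there are a fiberwise $A_\ell$-space $E$ over $B_kG$ and fiberwise $A_\ell$-maps
\[
\phi\colon(B_kf)^\ast E\to E_kH\times_HH,
\qquad
\psi\colon E\to E_kG\times_GG
\]
such that $\phi$ is a weak equivalence on fibers and $(B_kf)^\ast\psi$ is homotopic to $f\circ\phi$ as a fiberwise $A_\ell$-map.
\item
In this case, $\mathcal{E}=\mathscr{B}_\ell E$ and its projection $s$ fit into a diagram
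\[
\xymatrix{
B_kH \ar[d]_-{B_kf} & Y_{k,\ell}(H) \ar[l]_-{s} \ar[r]^-{t} \ar[d]^-{\Phi} & BH \ar[d]^-{Bf}\\
B_kG & \mathcal{E} \ar[l]_-{s} \ar[r]^-{t} & BG.
}
\]
The map $\Phi$ preserves the sections, and the lower map $t$ restricts to $\iota_k$ on the section.
The left square commutes and is a homotopy pullback.
The right square commutes up to a homotopy which is stationary on the section.
\item
In this case, if $F$ is a topological group such that $BF$ is the homotopy fiber of $Bf$, then $(\iota_k,\iota_\ell)\colon B_kF\vee B_\ell F\to BF$ extends over $B_kF\times B_\ell F$.
\end{enumerate}
\end{thm}

We will need to isolate the polynomial part of the cohomology of $\mathscr{B}_\ell E$.
Let $K$ be a compact connected Lie group whose homology has no $p$-torsion, so that $H^\ast(BK)=\F_p[\bar y_1,\ldots,\bar y_q]$.

\begin{lem}
\label{lem_retract}
Let $E$ be a fiberwise $A_\ell$-space over a connected complex $B$, with fiber $A_\ell$-equivalent to $K$ or $K_{(p)}$, such that $H^\ast(E)\to H^\ast(K)$ is surjective.
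Suppose that each $\iota_\ell^\ast\bar y_i$ extends to a class $y_i\in J=H^\ast(\mathscr{B}_\ell E,B)$.
Then $H^\ast(\mathscr{B}_\ell E)$ is the direct sum of a subalgebra
\[
H^\ast(B)[y_1,\ldots,y_q]/(y_1,\ldots,y_q)^{\ell+1}
\]
and an ideal contained in $J$.
\end{lem}

\begin{proof}
The space $\mathscr{B}_jE$ is obtained from $\mathscr{B}_{j-1}E$ by attaching the product of a $j$-disk and the $j$-fold fiber product of $E$.
The characteristic map is fiberwise null-homotopic, since it sends a vertex of the disk to the section.
Hence in $H^\ast(\mathscr{B}_jE)$, the product of a class vanishing on $\mathscr{B}_{j-1}E$ and a class vanishing on $B$ is zero.
By induction, $J^{\ell+1}=0$.

By \cite[Lemma 10.5]{Ts}, $H^\ast(B_\ell K)$ has a basis consisting of the monomials of length at most $\ell$ in the $\bar y_i$ and of some classes vanishing on $B_{\ell-1}K$.
The latter come from $H^\ast(B_\ell K,B_{\ell-1}K)=\Sigma^\ell\tilde H^\ast(K)^{\otimes\ell}$.
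As $H^\ast(E,B)\to\tilde H^\ast(K)$ is surjective, they extend to classes on $\mathscr{B}_\ell E$ vanishing on $\mathscr{B}_{\ell-1}E$.
The Leray--Hirsch theorem now gives the direct sum, the second summand being the $H^\ast(B)$-span of these extensions.
It is an ideal because $J$ annihilates it.
\end{proof}

\section{Isotropy representation}
\label{section_isotropy}

Let $f\colon H\to G$ be a homomorphism of compact connected Lie groups.
We regard the Lie algebras $\h$ and $\g$ as representations of $H$, and use the same letters for the associated vector bundles over $BH$.

We treat a fibration over $B$ as a family of spaces indexed by the $\infty$-groupoid $B$, and similarly for spectra \cite{ABG}.
Homotopy limits and colimits are formed in families.
Two vector bundles are called \textit{$J_{(p)}$-equivalent} if their fiberwise one-point compactifications define equivalent families of $p$-local spectra.

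\begin{thm}
\label{thm_isotropy}
If $f$ is $p$-locally an $N_k(\ell)$-map, then the vector bundles
\[
s^\ast\g\oplus t^\ast\h
\quad\text{and}\quad
t^\ast\g\oplus s^\ast\h
\]
over $Y_{k-1,\ell}(H)$ are $J_{(p)}$-equivalent.
\end{thm}

The idea is to find a family of spaces which fibers in two ways, so that each of these bundles plays the role of its tangent space.
We prepare three lemmas.
For $a\in BH_{(p)}$, let $H_a$ be the loop space of $BH_{(p)}$ at $a$, let $G_a$ be the loop space of $BG_{(p)}$ at $Bf(a)$, and let $X_a$ be the homotopy fiber of $Bf_{(p)}$ over $Bf(a)$, pointed by $a$.
These form a family of homotopy fiber sequences
\[
H_a\to G_a\xrightarrow{\partial}X_a.
\]

\begin{lem}
\label{lem_twisted}
If $f$ is $p$-locally an $N_k(\ell)$-map, then there is a family of homotopy fiber sequences
\[
H_{s(e)}\to G_{s(e)}\xrightarrow{\partial'}X_{t(e)}
\qquad(e\in Y_{k-1,\ell}(H))
\]
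which is the sequence above when $e$ is the basepoint.
\end{lem}

\begin{proof}
By the naturality of $s$ and $t$, it suffices to construct the family over $Y_{k-1,\ell}(H_{(p)})$.
So we write $H$ and $G$ for the localized groups in this proof.

For $a\in B_kH$, let $X^k_a$ be the homotopy fiber of $B_kf$ over $B_kf(a)$, pointed by $a$.
In Theorem \ref{thm_Ts} (2), the left square identifies the homotopy fiber of $\Phi$ over $\Phi(e)$ with $X^k_{s(e)}$, and the right square maps it to $X_{t(e)}$.
We obtain a family of pointed maps
\[
\tau_e\colon X^k_{s(e)}\to X_{t(e)}.
\]
Since the diagram is compatible with the sections, $\tau_e$ is the map induced by $\iota_k$ when $e$ is the basepoint.

For a topological group $K$, the forgetful functor from the action groupoid of the conjugation to the one-object groupoid $K$ has a tautological automorphism.
Its realization is a homotopy $(EK\times_KK)\times\Delta^1\to BK$, natural in $K$, whose adjoint is the usual fiberwise equivalence of $EK\times_KK$ with the free loop space of $BK$.
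Taking the product with $\Delta^1$ raises the simplicial filtration by one.
So the loops assigned to points over $B_{k-1}K$ stay in $B_kK$.
For $a\in B_{k-1}H$, this gives a family of commutative squares on the left of
\[
\xymatrix{
H_a \ar[r] \ar[d] & G_a \ar[d] & \\
\Omega_aB_kH \ar[r] & \Omega_{B_kf(a)}B_kG \ar[r] & X^k_a,
}
\]
in which the vertical maps are compatible right inverses of the maps induced by $\iota_k$.
The lower row is the fiber sequence of $B_kf$.

Put $a=s(e)$ and let $\partial'$ be the composite of $G_a\to X^k_a$ and $\tau_e$.
The null-homotopy of the lower row gives a null-homotopy of $\partial'$ on $H_a$, hence a family of maps from $H_{s(e)}$ to the homotopy fiber of $\partial'$.
At the basepoint we recover the fiber sequence of $Bf$.
As $Y_{k-1,\ell}(H)$ is connected, all these maps are equivalences.
\end{proof}

In the rest of this section, $Z_+$ stands for the $p$-local suspension spectrum of a space $Z$ with a disjoint basepoint, and spheres are $p$-local spectra.
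Let $K$ be a compact connected Lie group with Lie algebra $\mathfrak{k}$, and let $S^{\mathfrak{k}}_a$ ($a\in BK$) be the family of spheres of the adjoint bundle.
For a simply connected space $B$, pullback along $B\to B_{(p)}$ is an equivalence on families of $p$-local spectra, because on both sides they are the modules over the ring spectrum $(\Omega B)_+$.
In particular, $S^{\mathfrak{k}}_a$ is defined for $a\in BK_{(p)}$.
Let $P(a,c)$ be the space of paths from $a$ to $c$ in $BK_{(p)}$, and put $K_a=P(a,a)$.
The next lemma is the dimension-shifting transfer (cf.\ \cite{BS}).

\begin{lem}
\label{lem_transfer}
There is a family of maps $S^{\mathfrak{k}}_a\to P(a,c)_+$, indexed by $(a,c)\in BK_{(p)}\times BK_{(p)}$, which induce isomorphisms on the top homology groups.
\end{lem}

\begin{proof}
By the preceding remark, we may work over $BK\times BK$.
There the path fibration is the Borel construction of the two-sided action of $K\times K$ on $K$.
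The tangent bundle of $K$ is equivariantly isomorphic to $K\times\mathfrak{k}$, where the first factor acts on $\mathfrak{k}$ by the adjoint action.
Embed $K$ equivariantly in a representation $U$.
The Pontryagin--Thom collapse, smashed with $S^{\mathfrak{k}}$, is an equivariant map $S^U\wedge S^{\mathfrak{k}}\to S^U\wedge K_+$ of degree one.
Take the Borel construction and desuspend fiberwise by $U$.
\end{proof}

\begin{lem}
\label{lem_collapse}
Let $a\colon B\to BK$ be a map and $Z_b\to K_{a(b)}$ $(b\in B)$ a family of maps, each of which is equivalent to the projection of a product.
Let $Z'_b$ be the homotopy fiber over the unit.
Then there is a family of maps
\[
(Z_b)_+\to S^{\mathfrak{k}}_{a(b)}\wedge(Z'_b)_+,
\]
each of which is equivalent to the smash product of a degree one map $K_+\to S^{\mathfrak{k}}$ and the identity.
\end{lem}

\begin{proof}
The family $K_{a(b)}$ is the fiberwise localization of the bundle of Lie groups $a^\ast(EK\times_KK)$.
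Represent the given maps by a fibration and pull it back to this bundle.
Since each $Z_b$ is a product, this does not change $(Z_b)_+$.
An invariant disk around $1\in K$ gives a disk bundle around the unit section.
Collapse, fiberwise over $B$, the part of the fibration lying over the complement of the open disk bundle.
Over the disk bundle, the fibration is equivalent to the pullback of its restriction to the unit section.
So the quotient is the family $S^{\mathfrak{k}}_{a(b)}\wedge(Z'_b)_+$, and the collapse has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isotropy}]
For $e\in Y_{k-1,\ell}(H)$, abbreviate $s(e),t(e)$ to $s,t$ and form the homotopy pullback
\[
\xymatrix{
Z_e \ar[r]^-{\pi_2} \ar[d]_-{\pi_1} & G_t \ar[d]^-{\partial}\\
G_s \ar[r]_-{\partial'} & X_t.
}
\]
At the basepoint we have $\partial'=\partial$.
There both projections are principal fibrations with a section, the diagonal, and hence are trivial.
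By connectedness, for every $e$, each of $\pi_1$ and $\pi_2$ is equivalent to the projection $G_{(p)}\times H_{(p)}\to G_{(p)}$.

The homotopy fiber of $\partial$ over a point of $X_t$ lying over $c\in BH_{(p)}$ is $P(t,c)$.
Therefore $Z_e$ is the homotopy colimit over $g\in G_s$ of the spaces $P(t,c(g))$, where $c(g)\in BH_{(p)}$ is the image of $\partial'(g)$.
Apply Lemma \ref{lem_transfer} to $G$ on the diagonal, and to $H$ under this homotopy colimit.
We get a family of maps
\[
S^{\g}_s\wedge S^{\h}_t\to(G_s)_+\wedge S^{\h}_t\to(Z_e)_+.
\]
Both arrows are isomorphisms on homology in degree $\dim G+\dim H$, the second by the Serre spectral sequence of $\pi_1$.

By Lemma \ref{lem_twisted}, the homotopy fibers of $\pi_2$ over the unit form the family $H_s$.
Lemma \ref{lem_collapse}, applied to $\pi_2$ and then to the identity of $H_s$, gives a family of maps
\[
(Z_e)_+\to S^{\g}_t\wedge(H_s)_+\to S^{\g}_t\wedge S^{\h}_s,
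\]
which are isomorphisms on homology in the same degree.
The composite $S^{\g}_s\wedge S^{\h}_t\to S^{\g}_t\wedge S^{\h}_s$ is thus a family of equivalences.
\end{proof}

For odd $p$, define the Wu class $q(\xi)\in H^{2p-2}$ of an oriented vector bundle $\xi$ by $\PP U=q(\xi)U$, where $U$ is the Thom class.
It is additive and invariant under $J_{(p)}$-equivalence.
If $\xi$ comes from a real representation with nonzero weights $\pm\alpha_1,\pm\alpha_2,\ldots$, then $q(\xi)$ restricts to $\sum_i\alpha_i^{p-1}$ on the classifying space of a maximal torus.
Under the assumption of Theorem \ref{thm_isotropy}, we therefore have
\begin{equation}
\label{eq_Wu}
s^\ast q(\g-\h)=t^\ast q(\g-\h)
\quad\text{in }H^\ast(Y_{k-1,\ell}(H)).
\end{equation}

\section{Rigidity theorem}
\label{section_rigid}

\begin{thm}
\label{thm_rigid}
Let $f\colon H\to G$ be a homomorphism of compact connected Lie groups and $p$ a prime.
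The following conditions are equivalent:
\begin{enumerate}
\item
$f$ is a crossed module,
\item
$Bf_{(p)}$ extends to a homotopy fiber sequence $BH_{(p)}\to BG_{(p)}\to Q$,
\item
$f$ is $p$-locally an $N_\infty(\infty)$-map,
\item
$f$ is $p$-locally an $N_k(\ell)$-map for infinitely many pairs $(k,\ell)$.
\end{enumerate}
Suppose moreover that $H$ is semisimple and that $f$ is $p$-locally an $N_k(\ell)$-map but not a crossed module.
Then, with $D=\max\{\dim G,\dim H\}$, we have
\[
\max\{k,\ell\}<2p(1+\log_pD).
\]
If in addition $p$ is odd and $p>D/2$, then $k+\ell\le(p-1)/2$.
\end{thm}

The proof is by restriction to circles.
Given a homomorphism $\lambda\colon S^1\to H$ and an integer $a\ge1$, let $\mu_a$ be the multiplicity in $\g$ of the real two-dimensional representation with weights $\pm a$, minus its multiplicity in $\h$.
Put
\[
M_i=\sum_{p^i\nmid a}\mu_a\qquad(i\ge1).
\]
Note that $|M_i|\le D/2$.

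\begin{lem}
\label{lem_circle}
If $f$ is not a crossed module, then there is $\lambda$ for which the $\mu_a$ are not all zero, and are either all nonnegative or all nonpositive.
If $H$ is semisimple, we can further arrange that $\lambda$ extends to a homomorphism $\SU(2)\to H$ and that $(\mu_1,\mu_2)\ne(0,0)$.
\end{lem}

\begin{proof}
A nontrivial representation of $\SU(2)$ has the weight $1$ or $2$.
If the Lie algebra of $\ker f$ contains a simple ideal of $\h$, take a nontrivial homomorphism $\SU(2)\to\ker f$.
It acts trivially on $\g$ and nontrivially on $\h$, and we are done.

Otherwise $\ker f\cap[H,H]$ is finite, so $\ker f$ is central by the connectedness of $H$.
Then the $\mu_a$ are the multiplicities in $\g/f_\ast\h$.
Suppose that $H$ acts trivially on this quotient.
Then $f_\ast\h$ is an ideal, and $G$ acts on the normal subgroup $f(H)$ by inner automorphisms.
As $H$ and $f(H)$ have the same adjoint group, this action lifts to $H$ and makes $f$ a crossed module, contrary to the assumption.
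So some circle in $H$ acts nontrivially on $\g/f_\ast\h$.
If $H$ is semisimple, it is generated by homomorphic images of $\SU(2)$, and one of these acts nontrivially.
\end{proof}

Let $\nu$ be the $p$-adic valuation, normalized by $\nu(p)=1$.

\begin{prp}
\label{prp_divisibility}
Suppose that $f$ is $p$-locally an $N_k(\ell)$-map, and let $\lambda\colon S^1\to H$ be a homomorphism.
If $M_i\ne0$ and $M_r=0$ for all $r<i$, then
\[
\max\{k,\ell\}<p^i(i+\nu(M_i)).
\]
\end{prp}

\begin{proof}
Pull back Theorem \ref{thm_isotropy} to $Y=Y_{k-1,\ell}(S^1)=\mathbb{C}P^{k-1}\times\mathbb{C}P^\ell$.
If $L_1$ and $L_2$ are the Hopf bundles of the two factors, then $s$ classifies $L_1$ and $t$ classifies $L_1L_2$.
With $x=L_1-1$ and $z=L_1L_2-L_1$, we have
\[
K(Y)_{(p)}=\Z_{(p)}[x,z]/(x^k,z^{\ell+1}).
\]
We identify $K(Y)\otimes\Q$ with rational cohomology by the Chern character.
The $K$-theory Thom class of a line bundle $L$ is then $(L-1)/\log L$ times its ordinary Thom class.
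A $J_{(p)}$-equivalence preserves the former kind of Thom class up to a unit of $K(Y)_{(p)}$, and the latter up to a unit of $\Z_{(p)}$.
Hence, for
\[
B(x)=\prod_a\left(\frac{(1+x)^a-1}{a\log(1+x)}\right)^{\mu_a},
\]
the quotient $B(x+z)/B(x)$ is a unit of $K(Y)_{(p)}$.
Write $B'(x)/B(x)=\sum_{j\ge1}\Lambda_jx^{j-1}$.
Taking the logarithmic derivative with respect to $z$, we see that $\sum_j\Lambda_j(x+z)^{j-1}$ has coefficients in $\Z_{(p)}$ modulo $(x^k,z^\ell)$.
Setting $x=0$ or $z=0$ gives
\begin{equation}
\label{eq_integral}
\Lambda_j\in\Z_{(p)}\quad\text{for }1\le j\le\max\{k,\ell\}.
\end{equation}

We compute $\Lambda_j$ modulo $\Z_p$.
Put $\beta_a(x)=((1+x)^a-1)/(ax)$.
The coefficient of $x^{j-1}$ in $\beta_a'/\beta_a$ is $-\sum(\zeta-1)^{-j}$, summed over the $a$-th roots of unity $\zeta\ne1$ in $\overline{\Q}_p$.
Here $\zeta-1$ is a unit unless the order of $\zeta$ is a power of $p$.
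The coefficient of $x^{j-1}$ in $\beta_{p^r}$ is $\binom{p^r-1}{j-1}/j$, so $\beta_{p^r}$ converges $p$-adically to $\log(1+x)/x$, coefficient by coefficient, as $r\to\infty$.
Let $T_r(j)$ be the sum of $(\zeta-1)^{-j}$ over the roots of unity of order exactly $p^r$.
It follows that
\begin{equation}
\label{eq_Lambda}
\Lambda_j\equiv\sum_a\mu_a\Bigl(\sum_{r\ge1}T_r(j)-\sum_{r\ge1,\ p^r\mid a}T_r(j)\Bigr)=\sum_{r\ge i}M_rT_r(j)\pmod{\Z_p}.
\end{equation}

Let $\varphi=p^{i-1}(p-1)$, and let $c$ be the least integer greater than $\frac{p}{p-1}(\nu(M_i)+i-1)$.
If $\zeta$ has order $p^i$, then $\zeta-1$ is a uniformizer of the totally ramified extension $\Q_p(\zeta)$ of degree $\varphi$.
So the elements $(\zeta-1)^{-j}$ with $(c-1)\varphi<j\le c\varphi$ form a $\Z_p$-basis of $p^{-c}\Z_p[\zeta]$.
Their traces are the $T_i(j)$, and the trace of $p^{-c}$ has valuation $i-1-c$.
Thus for some $j$ in this range,
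\[
\nu(M_iT_i(j))\le\nu(M_i)+i-1-c<-c/p.
\]
For $r>i$, we have $\nu(M_rT_r(j))\ge-j/(p\varphi)\ge-c/p$.
By (\ref{eq_Lambda}), this $\Lambda_j$ is not in $\Z_p$.
Now (\ref{eq_integral}) yields
\[
\max\{k,\ell\}<c\varphi\le p^i(\nu(M_i)+i-1)+\varphi<p^i(\nu(M_i)+i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
A crossed module gives a homotopy fiber sequence $BH\to BG\to Q$ with $Q$ connected (\cite{FS}; see \cite[Section 1]{Ts} for topological groups).
All three spaces are simply connected, so the sequence can be localized.
Thus (1) implies (2).

Assume (2), and omit the localization from the notation.
The homotopy pullback $BG\times_QBG$ is a fiberwise pointed space over $BG$ through the first projection and the diagonal, and it maps to $BG\times BG$.
By the null-homotopy of $BH\to Q$, this map pulls back over $BH$ to $1\times Bf\colon BH\times BH\to BH\times BG$, with the section going to the diagonal.
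Taking fiberwise loop spaces, we obtain the data of Theorem \ref{thm_Ts} (1) with $k=\ell=\infty$.
So (2) implies (3), and (3) clearly implies (4).

If $f$ is not a crossed module, take $\lambda$ as in Lemma \ref{lem_circle}.
Then $M_i\ne0$ for large $i$, and Proposition \ref{prp_divisibility} bounds $k$ and $\ell$.
Hence (4) implies (1).

Now let $H$ be semisimple and take $\lambda$ as in the second part of the lemma.
Then $M_1\ne0$ if $p$ is odd, and $M_2\ne0$ if $p=2$.
Since $\nu(M_i)\le\log_p(D/2)$, the bound of Proposition \ref{prp_divisibility} is at most $p(1+\log_pD)$ for odd $p$, and at most $4(1+\log_2D)$ for $p=2$.

Finally, let $p>D/2$ be odd, so that $M_1\ne0$ in $\F_p$, and put $h=(p-1)/2$.
The class $q(\g-\h)$ restricts to $\pm M_1c_2^h$ on $B\SU(2)$.
By Lemma \ref{lem_retract}, the classes $u=s^\ast c_2$ and $w=t^\ast c_2-u$ generate a subalgebra $\F_p[u,w]/(u^k,w^{\ell+1})$ of $H^\ast(Y_{k-1,\ell}(\SU(2)))$.
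In it, $(u+w)^h=u^h$ by (\ref{eq_Wu}).
If $k+\ell>h$, then the term $\binom{h}{j}u^{h-j}w^j$ with $j=\min\{\ell,h\}$ is nonzero, a contradiction.
\end{proof}

\begin{ex}
The last bound of the theorem is sharp.
If $p>2(k+\ell)$, then $\SU(2)_{(p)}$ is a $C(k,\ell)$-space \cite{HKT}, so $\SU(2)\to1$ is $p$-locally an $N_k(\ell)$-map by \cite[Theorem 7.3]{Ts}.
For $\SU(2)\subset\SU(3)$ and $p=5$, the bound reads $k+\ell\le2$.
So this inclusion is not $5$-locally an $N_2(1)$-map, which answers the first question in \cite[Problem 10.9]{Ts}.
\end{ex}

\section{Steenrod operation on Weyl group invariants}
\label{section_invariants}

Let $G$ be a compact connected simple Lie group of dimension $D$ and rank $r$, with maximal torus $T$ and Weyl group $W$.
Throughout this section $p>D$, so $p$ does not divide $|W|$.
Put $\F=\overline{\F}_p$ and $V=\pi_1(T)\otimes\F$, which is a faithful irreducible representation of $W$.
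Let $u_1,\ldots,u_r$ be coordinates on $V$ defined over $\F_p$.
We have
\[
R=H^\ast(BG)\otimes\F=\F[V]^W=\F[x_1,\ldots,x_r].
\]
The \textit{weight} of a homogeneous element is its degree in the $u_j$, that is, half of its cohomological degree.
The $x_i$ are any homogeneous generators, with weights $d_1\le\cdots\le d_{r-1}<d_r=n$, where $n$ is the Coxeter number.
Let $\m=(x_1,\ldots,x_r)$.
The operation $\PP$ acts as the $W$-invariant derivation $\sum_ju_j^p\,\partial/\partial u_j$.

Let $\mathcal{J}=(\partial x_i/\partial u_j)$ and $\delta=\det\mathcal{J}$.
Up to a nonzero scalar, $\delta$ is the product of the linear forms defining the $N=(D-r)/2$ distinct reflecting hyperplanes, and $\delta^2\in R$.
A derivation $\eta$ of $R$ extends uniquely to $\F(V)$.
The extension commutes with $W$, and $\delta\eta$ preserves $\F[V]$.
For $z\in V$, we write $\partial_z$ for the derivative in the direction $z$.

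\begin{lem}
\label{lem_point}
\begin{enumerate}
\item
There is $v\in V$ with $x_1(v)=\cdots=x_{r-1}(v)=0$ and $\delta(v)\ne0$.
\item
An element of $\m^j$ of weight $w$ vanishes at $v$ to order at least $j-w/n$, both as a polynomial in the $x_i$ and as a polynomial in the $u_i$.
\item
For each $z\in V$ other than $0$, some $\PP x_i$ is nonzero at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In characteristic zero, every primitive $n$-th root of unity is an eigenvalue of a Coxeter element, and its eigenvectors have trivial stabilizer \cite{Ko,Sp}.
Let $v\in V$ be an eigenvector of a Coxeter element whose eigenvalue has order $n$.
Then invariants of weight strictly between $0$ and $n$ vanish at $v$.
The stabilizer of the line $\F v$ acts on it by a character, whose kernel is the stabilizer of $v$.
As $p\nmid|W|$, the lift of this character occurs in the reflection representation in characteristic zero, and so it is faithful.
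Therefore $V\to V/W$ is \'etale at $v$, that is, $\delta(v)\ne0$.

(2) A monomial of weight $w$ has at most $w/n$ factors equal to $x_r$, and all its other factors vanish at $v$.

(3) The vector field $\PP$ on $V$ does not vanish at $z$.
By prescribing first derivatives, choose $\chi\in\F[V]$ such that $\PP\chi$ is $1$ at $z$ and $0$ at the other points of $Wz$.
Then $\PP(\sum_{\sigma\in W}\sigma\chi)$ takes at $z$ the order of the stabilizer of $z$, which is nonzero in $\F$.
Since $\PP$ is a derivation of $R$, the claim follows.
\end{proof}

The next lemma uses only that the coefficients $u_j^p$ of $\PP$ are killed by all derivations.
Let $\Xi$ be the column vector with entries $\PP x_1,\ldots,\PP x_r$.

\begin{lem}
\label{lem_operators}
\begin{enumerate}
\item
Let $b\in R$ be nonzero of weight $d$, where $0<d\le n$.
There are differential operators $\mathcal{L}_i$ on $R$, of order less than $d$ and of weight $d_i-d$, such that $\PP x_i=\mathcal{L}_i(\PP b)$.
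\item
There are matrices $A_1,\ldots,A_r$ over $R$ such that $\delta^2\,\partial\Xi/\partial x_a=A_a\Xi$.
The $(i,i')$ entry of $A_a$ has weight $2N+d_i-d_{i'}-d_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equivariant map $V\to\F[V]_{d-1}$, $z\mapsto\partial_zb$, is nonzero as $d<p$.
So it is injective and has an equivariant left inverse.
Since $d-1<p$, the coordinates of this left inverse are given by homogeneous constant coefficient operators $C_1,\ldots,C_r$ of order $d-1$.
They satisfy $C_j(\PP b)=u_j^p$.
Put $\mathcal{L}_i=\sum_j(\partial x_i/\partial u_j)C_j$.
This operator commutes with $W$, so it preserves $R$.
Its restriction to $R$ has order less than $d$ by the definition of order through commutators.

(2) We have $\Xi=\mathcal{J}\,(u_1^p,\ldots,u_r^p)^{\mathrm{T}}$, so the equation holds with $A_a=\delta^2(\partial\mathcal{J}/\partial x_a)\mathcal{J}^{-1}$.
This matrix is polynomial in the $u_j$.
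It is invariant because an element of $W$ multiplies $\mathcal{J}$ on the right by a constant matrix.
\end{proof}

\begin{prp}
\label{prp_algebra}
Let $r\ge2$, let $b\in R$ be nonzero of weight $d$ with $0<d\le n$, and let $y$ be a variable of weight $m\ge2$.
Let $\theta\colon R\to R[y]$ be a homomorphism of graded algebras which is the identity modulo $y$ and satisfies $\theta(x_{i_0})=x_{i_0}+y$ for some $i_0$.
Suppose that
\begin{equation}
\label{eq_theta}
\theta(\PP b)\equiv\PP b\mod(\m^{k+1},y^{\ell+1}).
\end{equation}
Then the following hold:
\begin{enumerate}
\item
$kn<p+nD$,
\item
if $kn>3D^2$ and $\ell m>3D^2$, then $kn+\ell m<p+4D^2$.
\end{enumerate}
\end{prp}

\begin{proof}
Since $D=\sum_i(2d_i-1)$ and $r\ge2$, we have $n\le D/2$.
Write $\theta(\PP b)=\sum_jg_jy^j$.
Then $g_j\in R$ has weight less than $p+n-jm$, and it lies in $\m^{k+1}$ for $1\le j\le\ell$.
By Lemma \ref{lem_point} (2),
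\begin{equation}
\label{eq_order}
\text{$g_j$ vanishes at $v$ to order greater than $k-(p-jm)/n$}\qquad(1\le j\le\ell).
\end{equation}

(1) The coefficient of $y$ in $\theta$ is a derivation $\eta$ of $R$ of weight $-m$, with $\eta(x_{i_0})=1$ and $\eta(\PP b)=g_1$.
We have
\[
\delta g_1=\sum_ju_j^ph_j,
\qquad
h_j=\delta\eta(\partial b/\partial u_j),
\]
where $h_j$ is a polynomial of degree $N+d-1-m<D$.
Suppose $kn\ge p+nD$.
Then $g_1$ vanishes at $v$ to order at least $D$, and so does $u_j^p-v_j^p=(u_j-v_j)^p$.
Hence the same is true of $\sum_jv_j^ph_j$, which must be zero by its degree.
This says that $\eta(\partial_zb)=0$ for $z=(v_1^p,\ldots,v_r^p)\ne0$.
The vectors $z$ with this property form a $W$-submodule, so $\eta(\partial_zb)=0$ for all $z\in V$.

We claim that the rational vector field $\eta$ on $V$ has no pole.
Its poles are at most simple and lie along reflecting hyperplanes.
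Given a reflection, take coordinates $\alpha,u'_2,\ldots,u'_r$ such that it negates $\alpha$ and fixes the $u'_j$.
The function $\eta(u'_j)$ is fixed by the reflection, so it cannot have a simple pole along $\alpha=0$.
The polynomial $\partial b/\partial\alpha$ is odd in $\alpha$, and it is nonzero by the proof of Lemma \ref{lem_operators}.
Write it as $\alpha^ec$ with $1\le e<p$ and $\alpha\nmid c$.
Then
\[
0=\eta(\alpha^ec)=\alpha^{e-1}\bigl(ec\,\eta(\alpha)+\alpha\,\eta(c)\bigr).
\]
As $\alpha\,\eta(c)$ has no pole along $\alpha=0$, neither has $\eta(\alpha)$.
This proves the claim.
But then each $\eta(u_j)$ is a polynomial of degree $1-m<0$.
So $\eta=0$, a contradiction.

(2) Suppose $kn+\ell m\ge p+4D^2$.
Let
\[
F(y)=\sum_jF_jy^j\in\F[y]^r
\]
be obtained from $\theta(\Xi)$ by evaluating its coefficients at $v$.
We will show that the sequence $F_j$ has a long run of zeros, that it satisfies a recurrence, and that it has a nonzero term after the run.

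Extend $\theta$ to an $\F[y]$-algebra endomorphism of $R[y]$.
It is graded and is the identity modulo $y$, so it is an automorphism.
The operator $\theta\mathcal{L}_i\theta^{-1}$ is $\F[y]$-linear, of weight $d_i-d$ and of order less than $d<p$.
So it is a sum of terms $a_I\,\partial^I/\partial x^I$ with $|I|<d$, where $a_I\in R[y]$ has weight at most $d_i-d+(d-1)n<n^2$.
Lemma \ref{lem_operators} (1) gives
\[
\theta(\PP x_i)=\sum_{I,j}a_I\,\frac{\partial^Ig_j}{\partial x^I}\,y^j.
\]
Put $w_0=\max\{1,p-kn+n^2\}$ and $w_1=w_0+n^2$.
By (\ref{eq_order}), if $w_0\le jm\le\ell m$, then all derivatives of $g_j$ of order at most $n$ vanish at $v$.
Therefore
\begin{equation}
\label{eq_gap}
F_j=0\quad\text{if }w_1\le jm\le\ell m.
\end{equation}
Our assumptions give
\[
\ell m-w_1\ge\min\{3D^2-1-n^2,\ 4D^2-2n^2\}\ge2D.
\]
They also give $w_1\le p$, because $kn>2n^2$ and, by (1), $p>kn-nD>2D^2$.

By Lemma \ref{lem_operators} (2) and the chain rule,
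\[
\theta(\delta^2)\,y\frac{\partial}{\partial y}\theta(\Xi)
=\Bigl(\sum_ay\frac{\partial\theta(x_a)}{\partial y}\,\theta(A_a)\Bigr)\theta(\Xi).
\]
The entries of the matrix in parentheses are divisible by $y$.
These entries and $\theta(\delta^2)$ have weight at most $2N+n\le2D$.
Evaluate at $v$ and compare the coefficients of $y^j$.
We find that $j\,\delta(v)^2F_j$ is a linear function of the $F_{j'}$ with $jm-2D\le j'm<jm$.
Since $\delta(v)\ne0$, induction on $j$ starting from (\ref{eq_gap}) shows that
\begin{equation}
\label{eq_tail}
F_j=0\quad\text{if }jm\ge w_1\text{ and }j<p.
\end{equation}

Finally, consider the homomorphism $R\to\F$ obtained from $\theta$ by setting $y=1$ and all $x_i=0$.
It is the evaluation at some $z\in V$, and $z\ne0$ since $x_{i_0}(z)=1$.
By Lemma \ref{lem_point} (3), some $\theta(\PP x_i)$ contains a pure power $y^j$ with a nonzero coefficient.
For this $j$, the coefficient of $y^j$ in $\theta(\PP x_i)$ has weight zero, so $F_j\ne0$.
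But $jm=d_i+p-1$ lies between $p$ and $2p-2$, so $jm\ge w_1$ and $j<p$.
This contradicts (\ref{eq_tail}).
\end{proof}

\section{$p$-local normality in simple Lie groups}
\label{section_simple}

In this section, $G$ is a compact connected simple Lie group of dimension $D$, and $f\colon H\to G$ is the inclusion of a closed connected subgroup other than $1$ and $G$.
The top degrees of the generators of $H^\ast(H;\Q)$ and $H^\ast(G;\Q)$ are $2m-1$ and $2n-1$.

\begin{thm}
\label{thm_threshold}
Let $p$ be any prime.
If $f$ is $p$-locally an $N_k(\ell)$-map, then
\[
kn+\ell m<p+4D^2.
\]
\end{thm}

In the three lemmas preceding the proof, we assume that $f$ is $p$-locally an $N_k(\ell)$-map.
The first one adapts an argument of Gottlieb \cite{Go} on evaluation subgroups.

\begin{lem}
\label{lem_onto}
Let $\mathbb{K}=\Q$, or let $\mathbb{K}=\F_p$ and $p>D$.
If $\max\{k,\ell\}\ge\dim G/H$, then $f^\ast\colon H^\ast(G;\mathbb{K})\to H^\ast(H;\mathbb{K})$ is surjective.
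\end{lem}

\begin{proof}
After localization at the characteristic of $\mathbb{K}$, both groups are products of odd spheres \cite{Se}.
In degrees at most $D$, their localized homotopy groups are free, and $\pi_\ast\otimes\mathbb{K}$ is dual to the module of indecomposables of the cohomology.
Suppose that $f^\ast$ is not surjective.
Then there is $\beta\in\pi_{2d}(BH_{(p)})$, detected by a class in $H^{2d}(BH;\mathbb{K})$, whose image in $\pi_{2d}(BG_{(p)})$ is zero or, in the case $\mathbb{K}=\F_p$ and $d\ge2$, divisible by $p$.
Accordingly, let $A$ be $S^{2d}$ or the Moore space $S^{2d-1}\cup_pe^{2d}$.
The composite $A\to S^{2d}\to BH_{(p)}$ lifts to a map $\alpha\colon A\to X$ into the homotopy fiber $X=(G/H)_{(p)}$ of $Bf_{(p)}$.
By construction, $\alpha^\ast c\ne0$ for some $c\in H^{2d}(X;\mathbb{K})$.

Write $X=BF$.
The localization $G/H\to X$ factors through $B_jF$ for $j\ge\dim G/H$, and $\alpha$ factors through $B_1F$ since $A$ is a suspension.
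By Theorem \ref{thm_Ts} (3), these two maps extend to $\omega\colon G/H\times A\to X$.
We identify the cohomology of $X$ with that of $G/H$.
As products vanish in $\tilde H^\ast(A;\mathbb{K})$, the coefficient of $\alpha^\ast c$ in $\omega^\ast(c^j)$ is $jc^{j-1}$.
Let $j$ be the least integer with $c^j=0$.
Then $j\le D$ is invertible in $\mathbb{K}$, so $c^{j-1}=0$, a contradiction.
\end{proof}

\begin{lem}
\label{lem_ell}
If $H$ is simple and $p>D$, then $\ell m<p+mD/2$.
\end{lem}

\begin{proof}
In this proof, $V$, $\m$ and $v$ are the objects of Section \ref{section_invariants} for the group $H$.
Restricting (\ref{eq_Wu}) to a fiber of $s$, we see that $q=q(\g/\h)$ vanishes on $B_\ell H$.
So $q\in\m^{\ell+1}$ by Lemma \ref{lem_retract} over a point.
By Lemma \ref{lem_point} (2), $q$ vanishes at $v$ to order at least $\ell+1-(p-1)/m$.
It suffices to show that this order is less than $D/2$.

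We have $q=\sum\alpha^{p-1}$, with one term for each of the at most $D/2$ pairs $\pm\alpha$ of nonzero weights of $\g/\h$.
Since $H$ is not normal, some weight is nonzero modulo $p$ by Lemma \ref{lem_circle}.
The weights are permuted by the Weyl group, so they span $V^\ast$, and some of them do not vanish at $v$.
Those which do vanish at $v$ contribute terms of order $p-1>D/2$.
Group the others into proportionality classes.
The factors of proportionality lie in $\F_p^\times$, so these weights contribute
\[
\sum_{i=1}^{h}c_i\alpha_i^{p-1},
\qquad
1\le h\le D/2,\quad 0<c_i<p,
\]
with pairwise non-proportional $\alpha_i$.
Choose $z\in V$ such that the numbers $\gamma_i=\alpha_i(z)/\alpha_i(v)$ are distinct.
For $0\le j<h$, the coefficient of $\varepsilon^j$ in $q(v+\varepsilon z)$ is
\[
(-1)^j\sum_{i=1}^hc_i\,\alpha_i(v)^{p-1}\gamma_i^j.
\]
By the Vandermonde determinant, one of these coefficients is nonzero.
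\end{proof}

\begin{lem}
\label{lem_theta}
If $p>D$ and $f^\ast\colon H^\ast(G)\to H^\ast(H)$ is surjective, then, for suitable generators $x_i$, there are $b$ and $\theta$ as in Proposition \ref{prp_algebra} satisfying \textup{(\ref{eq_theta})}.
\end{lem}

\begin{proof}
The map $(Bf)^\ast$ is a surjection of polynomial algebras.
So we can choose the generators $x_i\in H^\ast(BG)$ and a set of indices $I$ such that the $x_i$ with $i\in I$ restrict to polynomial generators of $H^\ast(BH)$, and the others restrict to zero.
There is a generator of the second kind, as $\dim H<D$.
Let $b$ be one of least weight $d$, and let $x_{i_0}$ with $i_0\in I$ have weight $m$.

We use Theorem \ref{thm_Ts} for the localized groups, omitting the localization from the notation.
Let us first show that
\begin{equation}
\label{eq_b}
t^\ast b=s^\ast b\quad\text{in }H^\ast(\mathcal{E}).
\end{equation}
The map $f^\ast$ is surjective with kernel in degrees at least $2d-1$.
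Hence the maps $\Sigma^jH^{\wedge j}\to\Sigma^jG^{\wedge j}$ of filtration quotients are surjective in cohomology, with kernels in degrees at least $2d$.
Regarding $B_kf$ and $\Phi$ as inclusions, we deduce that $H^i(B_kG,B_kH)=0$ for $i<2d$.
The relative Serre spectral sequence
\[
H^i(B_kG,B_kH;\tilde H^j(B_\ell H))\Longrightarrow H^{i+j}(\mathcal{E},Y_{k,\ell}(H)\cup B_kG)
\]
then shows that the group on the right is zero in degree $2d$.
Therefore
\[
\Phi^\ast\colon H^{2d}(\mathcal{E},B_kG)\to H^{2d}(Y_{k,\ell}(H),B_kH)
\]
is injective.
The class $t^\ast b-s^\ast b$ vanishes on the section, and $\Phi^\ast$ kills it because $(Bf)^\ast b=0$.
This proves (\ref{eq_b}).

The generators of $H^\ast(G)$ extend over the free loop space $EG\times_GG$ of $BG$, as the free suspensions of the $x_i$.
Pulling them back by $\psi$, we see that $H^\ast(E)\to H^\ast(H)$ is surjective.
So Lemma \ref{lem_retract} applies to $E$ with $y_i=t^\ast x_i-s^\ast x_i$ for $i\in I$.
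It also applies to $B_kG$ over a point.
Dividing by the two ideals so obtained and by the $y_i$ with $i\ne i_0$, we get a homomorphism of graded algebras
\[
\pi\colon H^\ast(\mathcal{E})\otimes\F\to R[y]/(\m^{k+1},y^{\ell+1}).
\]
It sends $s^\ast x_i$ to $x_i$, sends $y_{i_0}$ to $y$, and sends $H^\ast(\mathcal{E},B_kG)$ into $(y)$.
Let $\theta(x_i)$ be a homogeneous lift of $\pi(t^\ast x_i)$ congruent to $x_i$ modulo $y$, where we take $\theta(x_{i_0})=x_{i_0}+y$.
Applying $\PP$ and then $\pi$ to (\ref{eq_b}) gives (\ref{eq_theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
If $\max\{k,\ell\}<D$, then $kn+\ell m<2D^2$.
So let $\max\{k,\ell\}\ge D$.
By Lemma \ref{lem_onto}, $H^1(H;\Q)=0$ and $\dim H^3(H;\Q)\le1$, so $H$ is simple.
It follows that $G$ has rank at least $2$, that $D\ge8$, and that $2\le m\le n\le D/2$.

Suppose $p\le D$.
Then $D^p\le p^D$, that is, $p\log_pD\le D$.
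Theorem \ref{thm_rigid} gives $\max\{k,\ell\}<4D$, and hence $kn+\ell m<4D^2$.

Suppose $p>D$.
By Lemmas \ref{lem_onto} and \ref{lem_theta}, Proposition \ref{prp_algebra} applies.
Its first part and Lemma \ref{lem_ell} show that each of $kn$ and $\ell m$ is less than $p+D^2$.
If their sum were at least $p+4D^2$, both would exceed $3D^2$, contrary to the second part of the proposition.
\end{proof}

\begin{cor}
\label{cor_threshold}
\begin{enumerate}
\item
If $f$ is not surjective in rational cohomology, then at every prime it can be an $N_k(\ell)$-map only for $k,\ell<\dim G/H$.
\item
If $f$ is surjective in rational cohomology, then for all but finitely many primes $p$,
\[
kn+\ell m\le p
\ \Longrightarrow\
\text{$f$ is $p$-locally an $N_k(\ell)$-map}
\ \Longrightarrow\
kn+\ell m<p+4D^2.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Lemma \ref{lem_onto}.
In (2), $H$ is simple and $f$ is surjective in mod $p$ cohomology for all but finitely many $p$.
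At these primes, the first implication is \cite[Theorem 10.2]{Ts}.
(We restrict to them because the proof there uses the $p$-local splitting $G\simeq H\times G/H$.)
The second implication is Theorem \ref{thm_threshold}.
\end{proof}

In the second case, the set of points $(k/p,\ell/p)$ for which $f$ is $p$-locally an $N_k(\ell)$-map thus converges, as $p\to\infty$, to the triangle with vertices $(0,0)$, $(1/n,0)$ and $(0,1/m)$.
This case includes $\Sp(j)\subset\SU(2j)$ for $j\ge2$, $\SO(2j-1)\subset\SO(2j)$ for $j\ge3$, $F_4\subset E_6$, and every proper three-dimensional simple subgroup of a simple Lie group.

We have not tried to optimize the constants, and the following questions remain.

\begin{problem}
Can $4D^2$ in Theorem \ref{thm_threshold} be replaced by a constant multiple of $n$?
When $G$ is simple, can the logarithmic factor in Theorem \ref{thm_rigid} be removed?
\end{problem}

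\end{document}
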